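\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cK}{\mathcal{K}}
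\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\ol}{\overline}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Bl}{Bl}

\title{Derived categories of Quot schemes of symmetric and alternating type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Jiang's Quot formula to cokernels of maps with a symmetric or alternating block, and more generally to the sheaves that record the intersection of an isotropic subbundle with a Lagrangian one. In general these sheaves fail the transversality hypothesis of the Quot formula, and they can have homological dimension two. We obtain full semiorthogonal decompositions of their Quot schemes, with explicit kernels, over any quasi-compact, quasi-separated base and in every characteristic. The original formula is one case of the theorem. Applications include (i) decompositions of the Springer resolutions of Pfaffian and symmetric determinantal varieties into noncommutative resolutions, and (ii) a blowup formula for Gorenstein subschemes of codimension three.
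\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Quot formula}
Let $X$ be a quasi-compact, quasi-separated scheme and $\varphi\colon W\to V$ a map of vector bundles of ranks $m\le n$. Put $\sG=\Coker\varphi$, $\sK=\Coker\varphi^\vee$ and $\delta=n-m$. For $\sG$ of homological dimension $\le1$, and under a Tor-independence condition, Jiang \cite{J21} conjectured a semiorthogonal decomposition for the scheme of rank $d$ locally free quotients:
\begin{equation}\label{eq:quot}
\Perf(\Quot_{X,d}(\sG))=\Big\langle \tbinom{\delta}{i}\text{ copies of }\Perf(\Quot_{X,d-i}(\sK))\Big\rangle_{0\le i\le\min\{d,\delta\}}.
\end{equation}
He proved it in several cases, among them $d\le 2$ and $\delta\le3$. Toda \cite{Tod} proved it for smooth quasi-projective complex $X$, Jiang \cite{J23} over $\mathbb Q$, and Jiang and Zong \cite{JZ} over an arbitrary base.

These theorems treat the $dm$ equations that cut the Quot scheme out of a Grassmannian bundle as independent. If the presentation of $\sG$ has a symmetry, then some of the equations are always redundant. The theorems then describe a derived thickening of the Quot scheme, even in the generic situation. Symmetric and anti-symmetric versions of \eqref{eq:quot} are listed among the further directions of \cite{J21}, without a formula. This paper states and proves such a formula.

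\subsection{Three types of sheaves}\label{sec:types}
Fix a line bundle $\sL$ on $X$ and write $E^*=E^\vee\otimes\sL$. We consider the following data.
\begin{enumerate}
\item[(A)] A map $\varphi\colon W\to V$ of vector bundles of ranks $m$ and $n$. We set $\sG=\Coker\varphi$.
\item[(C)] A vector bundle $\sE$ of rank $2(n+m)$ with a nondegenerate $\sL$-valued symplectic form, an isotropic subbundle $\sA$ of rank $n$, and a Lagrangian subbundle $\sB$. We set $V=\sA^*$ and $\sG=\Coker(\sB\to V)$.
\item[(D)] The same, with a nondegenerate quadratic form in place of the symplectic form.
\end{enumerate}
In type (D) with $m=0$ we assume that $\dim(\sA|_x\cap\sB|_x)\equiv n \pmod 2$ for all $x$. Adding a hyperbolic plane arranges this without changing $\sG$.

The basic example is the \emph{matrix case}. Let $\varphi\colon W\to V$ be arbitrary, and let $\sigma\colon V^*\to V$ be symmetric in type (C) and alternating in type (D). Take for $\sE$ the hyperbolic bundle on $V^*\oplus W$, take $\sA=V^*$, and let $\sB$ be the graph defined by $\sigma$ and $\varphi$. Then
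\[
\sG=\Coker\big((\varphi,\sigma)\colon W\oplus V^*\to V\big).
\]

Fix $0\le d\le n$ and put $r=n-d$. The scheme $\Quot_{X,d}(\sG)$ is locally cut out of $\Gr_r(V)$ by
\[
dm,\qquad d(m+r)+\tbinom{d+1}{2},\qquad d(m+r)+\tbinom d2
\]
equations in types (A), (C), (D) respectively. Let $\cZ$ be the derived zero locus of these equations (\S\ref{sec:global}). It equals $\Quot_{X,d}(\sG)$ when $X$ is Cohen--Macaulay and the latter has the expected codimension. The role of $n-m$ is played by the \emph{index}
\[
\delta=n-m\ \text{ in type (A)},\qquad \delta=d-m-1\ \text{ in type (C)},\qquad \delta=d-m+1\ \text{ in type (D)}.
\]

\subsection{Main results}
The Quot schemes of $\sK$ are replaced by derived stacks $\fQ_\rho\to X$. In the matrix case $\fQ_\rho$ parametrizes factorizations
\[
\varphi=\psi\,\varphi_S,\qquad \sigma=\psi\,b\,\psi^*
\]
through a bundle $S$ of rank $\rho$. Here $\psi\colon S\to V$ is arbitrary, $b\colon S^*\to S$ has the symmetry of $\sigma$, and $(\varphi_S,b)\colon W\oplus S^*\to S$ is surjective. In type (A) one omits $\sigma$ and $b$.

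Let $B_{\ell,w}$ be the set of partitions with at most $\ell$ rows and $w$ columns, and let $\Sigma^\lambda$ be the Schur functor. We let $\cM_\rho(w)\subseteq\Perf(\fQ_\rho)$ consist of the objects that, \'etale locally on $X$, lie in the thick subcategory generated by the $\Sigma^\lambda S^\vee$ with $\lambda\in B_{\rho,w}$.

\begin{theoremstar}[Thm.~\ref{thm:main}]
In each of the three types, if $\delta\ge0$, there is an $X$-linear semiorthogonal decomposition with admissible components
\[
\Perf(\cZ)=\Big\langle \tbinom{\delta}{t}\text{ copies of }\cM_{r-t}(d)\Big\rangle_{0\le t\le\min\{r,\delta\}}.
\]
The copies are indexed by $\alpha\in B_{t,\delta-t}$. They are embedded by Fourier--Mukai functors whose kernels are duals of derived Weyl functors of a universal two-term complex.
\end{theoremstar}

In type (A) this is \eqref{eq:quot}, with $i=\delta-t$; see Ex.~\ref{ex:A}. In the other two types the components decompose further. Put $\eta=1$ in type (C) and $\eta=0$ in type (D), and set
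\begin{equation}\label{eq:N}
w_\rho=\Big\lfloor\frac{n+m-\rho}{2}\Big\rfloor+\eta,\qquad \cN_\rho=\cM_\rho(w_\rho).
\end{equation}
The category $\cN_\rho$ does not depend on $d$.

\begin{theoremstar}[Thm.~\ref{thm:fine}]
In types (C) and (D), if $\delta\ge0$, then
\[
\Perf(\cZ)=\big\langle c(\delta,i)\text{ copies of }\cN_{r-i}\big\rangle_{0\le i\le\min\{r,\delta\}},\qquad
c(\delta,i)=\sum_{a\ge0}\binom{\delta}{i-2a}\binom{\lfloor(\delta-i)/2\rfloor+a}{a}.
\]
\end{theoremstar}

No transversality is assumed, and $2$ need not be invertible. We do not treat the range $\delta<0$ or presentations with several bilinear blocks, and we do not claim that the $\cN_\rho$ are always indecomposable.

\subsection{Local situation}
In the universal local situation, $\Perf(\cZ)$ is a window category on a stack of $\GL_r$-representations. We filter this category by supports, using the rank of the presentation. The key lemma (Lem.~\ref{lem:key}) extends objects from a rank stratum to the whole stack without leaving the window. Its proof is a weight estimate and uses no explicit resolution, which is why it works over $\ZZ$.

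\subsection{Applications}
For generic symmetric or alternating matrices in characteristic zero, the $\cN_\rho$ are the noncommutative resolutions of \v{S}penko and Van den Bergh, and they account for the whole derived category of the Springer resolution (Cor.~\ref{cor:springer}). For a Pfaffian subscheme $Y\subset X$ of codimension three, whose ideal has homological dimension two, we obtain
\[
\Perf(\Bl_YX)=\langle\cN_{n-3},\ \Perf(X),\ \cN_{n-3}\rangle
\]
under a codimension condition (Cor.~\ref{cor:blowup}). The theorems also apply to linear series on Prym varieties (Ex.~\ref{ex:prym}).

\subsection{Related works}
Type (A) is known by the works cited above, and the use of derived Schur-type kernels on incidence spaces comes from \cite{J23}. The blowup formula for Cohen--Macaulay subschemes of codimension two is due to Jiang and Leung \cite{JL}.

For types (C) and (D), the closest works concern generic matrices with $m=0$ in characteristic zero. Kuznetsov \cite{Kuz} decomposed the resolution of the cone over $\Gr_2(n)$, and Weyman and Zhao \cite{WZ} studied tilting bundles on Springer resolutions. \v{S}penko and Van den Bergh constructed noncommutative resolutions \cite{SV1} and embedded them into the Springer resolutions \cite{SV2}. Up to a twist, their embedding is our component $t=0$, and our theorem determines its complement. Prop.~\ref{prop:reduce} is a version, over $\ZZ$ and for all $m$, of a step in their decompositions of quotient stacks \cite{SV3}.

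Our weight arguments follow \cite{Tel,HL,DS}. The filtration by rank is modelled on the work of Sam and Snowden \cite{SS}. The indexing of the components was suggested by the exceptional blocks of Kuznetsov and Polishchuk \cite{KP}.

\subsection{Organization of the paper}
Part~\ref{part:pre} collects facts on representations and weights. Part~\ref{part:local} proves the results in the universal local situation. Part~\ref{part:global} globalizes them and gives the applications.

\part{Preliminaries}\label{part:pre}

\section{Representations and weights}
In Parts~\ref{part:pre} and~\ref{part:local} we work over $\ZZ$. Functors on complexes, including $\Hom$, are derived. A \emph{representation} is a finite free $\ZZ$-module with an algebraic action, and \emph{generated} means thickly generated. In a semiorthogonal decomposition there are no morphisms from later components to earlier ones. Complexes on stacks are bounded below.

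\subsection{Schur and Weyl modules}
Let $\Delta^\lambda E=(\Sigma^\lambda E^\vee)^\vee$ be the Weyl module. The module $\Sigma^\lambda(E\oplus E')$ has a natural filtration with factors $\Sigma^\beta E\otimes\Sigma^{\lambda/\beta}E'$, $\beta\subseteq\lambda$, and likewise for $\Delta^\lambda$ \cite[Thm.~II.4.11]{ABW}. A set of weights is \emph{saturated} if it is stable under the Weyl group and contains every dominant weight below each of its dominant members. We use the following standard facts; see \cite[II.4.13 and II.B]{Jan} and \cite{Ef}.

\begin{lemma}\label{lem:rep}
For $\GL_r$ over $\ZZ$, the complex $\Hom(\Delta^\lambda,\Sigma^\mu)$ is $\ZZ$ if $\lambda=\mu$ and zero otherwise. A bounded complex with finitely generated cohomology whose weights lie in a saturated set belongs to the category generated by the $\Sigma^\lambda$ with $\lambda$ dominant in that set. The same holds with $\Delta^\lambda$ in place of $\Sigma^\lambda$.
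\end{lemma}

Hence such a complex has perfect group cohomology. Moreover $\Hom(\Sigma^\lambda,\Sigma^\lambda)=\ZZ$, and $\Hom(\Sigma^\lambda,\Sigma^\mu)=0$ unless $\mu\le\lambda$ in the dominance order. We call a $\GL(E)$-module \emph{polynomial in $E$} if all its weights are sums of weights of $E$.

For a map $f\colon S\to U$ of vector bundles, the complex $[S\to U]$ corresponds under Dold--Kan to a simplicial bundle with terms $U\oplus S^{\oplus k}$. Apply $\Delta^\alpha$ termwise and take normalized chains \cite{DP}. Let $\cK_\alpha(f)$ be the dual complex. It is a bounded complex of vector bundles, compatible with base change, with the following properties.
\begin{enumerate}
\item[(K1)] Each term is a direct summand of a bundle filtered by bundles $\Sigma^\beta U^\vee\otimes T$. Here $\beta\subseteq\alpha$, and $T$ is associated with a representation of $\GL(S)$ that is polynomial in $S^\vee$.
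\item[(K2)] A quasi-isomorphism of two-term complexes induces one of the complexes $\cK_\alpha$, since it is locally a homotopy equivalence. In particular $\cK_\alpha(f)\simeq\Sigma^\alpha(U/S)^\vee$ if $f$ embeds $S$ as a subbundle.
\end{enumerate}

\subsection{Weight estimates}
We use two further standard facts. Let $Y'\subset Y$ be a smooth locally closed substack of a smooth stack, with normal bundle $N$, and let $\sF$ be perfect. Then the local cohomology of $\sF$ along $Y'$ has an exhaustive increasing filtration whose factors are shifts of
\begin{equation}\label{eq:loc}
\RG\big(Y',\ \sF\otimes\det N\otimes(\Sym^kN^\vee)^\vee\big),\qquad k\ge0.
\end{equation}
Next, let $\Gm$ act on a vector bundle with positive weights and trivially on its quasi-compact base. Then an equivariant perfect complex on the total space is a finite iterated extension of the pullbacks of the weight pieces of its restriction to the zero section. We refer to this as \emph{graded Nakayama}.

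Let $G$ be a product of general linear groups and $\nu$ a cocharacter with centralizer $G_0$. Let $P(\nu)$ be the parabolic subgroup whose Lie algebra is the part of weight $\ge0$. Let $E$ be a representation of $G$, let $Y_0$ be a $G_0$-stable open subset of the weight zero part $E_0$, and put $Y=Y_0\times E_{>0}$.

\begin{lemma}\label{lem:wt}
Let $\sF\in\Perf([Y/P(\nu)])$.
\begin{enumerate}
\item If $\sF|_{Y_0}$ has weights $\le0$, then restriction gives $\RG([Y/P(\nu)],\sF)\simeq\RG([Y_0/G_0],\sF|_{Y_0})$. In particular this complex vanishes if the weights are negative.
\item In general, $\RG([Y/P(\nu)],\sF)$ is a finite iterated extension of complexes $\RG([Y_0/G_0],\sF')$ with $\sF'$ perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
By graded Nakayama, the pushforward of $\sF$ to $Y_0$ has perfect weight pieces, and it has the same top weight and top piece as $\sF|_{Y_0}$. Compute the cohomology of the unipotent radical by the normalized Hochschild complex. The augmentation ideal of its coordinate ring has negative weights, with pieces of finite rank. Only weight zero contributes to $G_0$-cohomology. In weight zero the Hochschild complex is finite, and in case (1) it reduces to its first term.
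\end{proof}

\part{Local geometry}\label{part:local}

\section{The universal local situation}\label{sec:local}
Let $W$ and $V$ be free of ranks $m$ and $n$. For a finite free module $U$, let $\Bil(U)$ be zero in type (A). In types (C) and (D) let it be the module of symmetric, respectively alternating, maps $U^\vee\to U$. We use the covariant functor
\[
F(U)=\Hom(W,U)\oplus\Bil(U).
\]
If $U$ has rank $r\ge1$, then $\det F(U)=(\det U)^{a(r)}$, where $a(r)=m$, $m+r+1$, $m+r-1$ in types (A), (C), (D) respectively.

The \emph{rank} of $x=(\varphi,b)\in F(U)$ is the rank of the map $W\oplus U^\vee\to U$. For a direct summand $S\subseteq U$, we have $x\in F(S)$ if and only if this map lands in $S$. Let $F(U)^\circ$ be the open set where the map is surjective. With $U$ of rank $r$ and $S$ of rank $\rho$, put
\[
\fY_r=\big[F(U)\times\Hom(U,V)/\GL(U)\big],\qquad \fQ_\rho=\big[F(S)^\circ\times\Hom(S,V)/\GL(S)\big].
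\]
Both stacks map to $H=F(V)$. The open substack $\cZ\subseteq\fY_r$ where $U\to V$ is injective is the total space of $F(U)$ over $\Gr_r(V)$.

For $w\ge0$, let $\cW_r(w)\subseteq\Perf(\fY_r)$ be generated by the $\Sigma^\lambda U^\vee$ with $\lambda\in B_{r,w}$. Let $\cM_\rho(w)\subseteq\Perf(\fQ_\rho)$ be generated by the $\Sigma^\lambda S^\vee$ with $\lambda\in B_{\rho,w}$. A bar denotes the corresponding object for $V=0$. Thus $\fY_r$ and $\fQ_\rho$ are vector bundles over $\ol\fY_r$ and $\ol\fQ_\rho$.

\subsection{Rank strata}\label{sec:strata}
Write $U=S\oplus U''$ with $U''$ of rank $t=r-\rho$. Let $\nu$ have weight $0$ on $S$ and $-1$ on $U''$. We call the $\nu$-weight the \emph{degree}; it is the degree in $U''^\vee$. The locus of rank $\rho$ in $\fY_r$ is the smooth locally closed substack
\[
\big[F(S)^\circ\times\Hom(U,V)/P(\nu)\big].
\]
It has the form considered in Lem.~\ref{lem:wt}, and its fixed part is the source of the natural map
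\[
s\colon\fQ_\rho\times B\GL(U'')\longrightarrow\fY_r.
\]
The normal space at $x\in F(S)^\circ$ is $N_x=F(U)/(F(S)\oplus\Hom(S,U'')\cdot x)$. It has negative degrees. If $t>0$, then $\GL(U'')$ acts on its determinant by
\begin{equation}\label{eq:detN}
\det N_x=(\det U'')^{a(r)-\rho}.
\end{equation}

\begin{lemma}\label{lem:finite}
If $G$ is a product of general linear groups and $\sF\in\Perf(\ol\fQ_\rho\times BG)$, then $\RG(\sF)$ is a perfect complex of $\ZZ$-modules.
\end{lemma}

\begin{proof}
We use induction on $\rho$. Extend $\sF$ to a perfect complex on the regular stack $\ol\fY_\rho\times BG$. Its sections over $F(S)$ are perfect in each central weight of $\GL(S)$, so its cohomology is perfect by Lem.~\ref{lem:rep}. It remains to consider its local cohomology along the strata of smaller rank. The terms \eqref{eq:loc} vanish for large $k$ by Lem.~\ref{lem:wt}(1). Each of them is perfect by Lem.~\ref{lem:wt}(2) and induction.
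\end{proof}

\subsection{Windows}

\begin{lemma}\label{lem:window}
If $n=r+d$, then restriction $\cW_r(d)\to\Perf(\cZ)$ is an equivalence.
\end{lemma}

\begin{proof}
Consider the stratum where $U\to V$ has a kernel of rank $j\ge1$. It has the form considered in Lem.~\ref{lem:wt}, for the cocharacter with weight $1$ on the kernel and $0$ on a complement. Its normal bundle has rank $j(d+j)$ and weight $-1$. For $\lambda,\mu\in B_{r,d}$, the bundle $(\Sigma^\lambda U^\vee)^\vee\otimes\Sigma^\mu U^\vee$ has weights $\le jd$. So all the terms \eqref{eq:loc} vanish, and restriction is fully faithful.

The $\Sigma^\lambda U^\vee$ with $\lambda\in B_{r,d}$ generate $\Perf(\Gr_r(V))$ over $\ZZ$ \cite[Thm.~1.6]{Ef}. Since $\cZ\to\Gr_r(V)$ is affine, they also generate $\Perf(\cZ)$.
\end{proof}

Let $R$ be the coordinate ring of $F(U)$. For $r\ge1$ write $U=U'\oplus L$ with $L$ of rank one.

\begin{lemma}\label{lem:criterion}
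Let $M$ be a $\GL(U)$-equivariant complex of $R$-modules that is polynomial in $U^\vee$, and whose part of each total degree is perfect over $\ZZ$. If the derived restriction of $M$ to $F(U')$ has degrees $\le w$ in $L^\vee$, then $M\in\ol\cW_r(w)$.
\end{lemma}

\begin{proof}
The derived fiber of $M$ at $0$ is polynomial in $U^\vee$ and has degrees $\le w$ in $L^\vee$. By Weyl symmetry its weights lie in $[0,w]^r$, so it lives in total degrees $\le rw$.

Let $M_e$ be the nonzero piece of $M$ of lowest total degree. It equals the lowest piece of the fiber, so $R\otimes M_e\in\ol\cW_r(w)$ by Lem.~\ref{lem:rep}. The cone of $R\otimes M_e\to M$ satisfies the hypotheses and begins in a higher degree. After finitely many such steps the cone is zero.
\end{proof}

\subsection{Hyperbolic cocharacters}
A cocharacter of $\GL(S)$ is \emph{hyperbolic} if its weights on $S$ are $(1,0,\dots,0,-1)$. We write $S=S_1\oplus S_0\oplus S_{-1}$ for the weight decomposition.

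\begin{definition}
An object of $\Perf(\fQ_\rho)$ has \emph{width $\le w$} if, for every geometric point and every hyperbolic cocharacter fixing that point, the weights of its derived fiber lie in $[-w,w]$.
\end{definition}

All objects of $\cM_\rho(w)$ have width $\le w$. The inverse of a hyperbolic cocharacter is hyperbolic, so it is always enough to check the lower bound.

Let $E$ be a finite free module, and let $\PP(S)$ parametrize line bundle quotients $v\colon S\to\sO(1)$. In
\[
\big[F(S)^\circ\times\Hom(S,E)\times\PP(S)/\GL(S)\big],
\]
with coordinates $(\varphi,b,\psi,v)$, let $\fF(E)$ be the derived zero locus of
\begin{equation}\label{eq:F}
v\circ\varphi,\qquad \psi(b(v)),\qquad v(b(v)).
\end{equation}
The last equation is omitted in type (D), and the last two are omitted in type (A).

\begin{lemma}\label{lem:F}
The stack $\fF(E)$ is empty in type (A) and for $\rho<2$. Otherwise the equations \eqref{eq:F} are regular, and $\fF(E)$ has the form $[Y/P(\nu)]$ of Lem.~\ref{lem:wt} for a hyperbolic cocharacter $\nu$, with
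\[
Y_0=F(S_0)^\circ\times\big((S_1\otimes S_{-1})\setminus0\big)\times\Hom(S_0,E).
\]
The line bundle $\sO(1)$ corresponds to $S_{-1}$, and has weight $-1$.
\end{lemma}

\begin{proof}
Suppose that $v\circ\varphi=0$. Since $(\varphi,b)$ is surjective, $v\circ b\ne0$, so $u=b(v)$ is nowhere zero. This is impossible in type (A). As $v(u)=0$, it also forces $\rho\ge2$.

For fixed $v$, the first and third equations are independent linear conditions on $(\varphi,b)$. The second then gives independent linear conditions on $\psi$. This proves regularity.

The flag $\langle u\rangle\subseteq\Ker v$ defines an equivariant map to $\GL(S)/P(\nu)$. The fiber over $S_1\subseteq S_1\oplus S_0$ consists of the points of $F(S)^\circ\times\Hom(S,E)$ that have no components of negative weight. For $x\in F(S)_{\ge0}$, surjectivity forces the component of $b$ in $S_1\otimes S_{-1}$ to be nonzero. When it is nonzero, the filtered map $W\oplus S^\vee\to S$ is invertible on the graded pieces of weights $\pm1$. It is therefore surjective exactly when its piece of weight zero is. This gives the description of $Y_0$.
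\end{proof}

\section{The key lemma and the local Quot formula}\label{sec:key}
Fix $r,w\ge0$. Throughout this section we put
\[
\delta=r+w-a(r),\qquad t=r-\rho\ge0 .
\]
For $w=d=n-r$ this is the index of \S\ref{sec:types}. The case $r=0$ is trivial, so we assume $r\ge1$. Consider the incidence stack
\[
\fI_\rho=\big[F(S)^\circ\times\Hom(S,U)\times\Hom(U,V)/\GL(S)\times\GL(U)\big],
\]
with coordinates $(x,f,g)$. It has maps $p\colon\fI_\rho\to\fQ_\rho$ and $q\colon\fI_\rho\to\fY_r$ given by
\[
p(x,f,g)=(x,gf),\qquad q(x,f,g)=(F(f)x,g).
\]
For a partition $\alpha$, define
\begin{equation}\label{eq:Phi}
\Phi_{t,\alpha}(\sF)=q_*\big(p^*\sF\otimes\cK_\alpha(f)\big).
\end{equation}
By flat base change, these functors commute with pullback from the case $V=0$.

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
If $\sF\in\Perf(\ol\fQ_\rho)$ has width $\le w$ and $\alpha_1\le\delta-t$, then $\ol\Phi_{t,\alpha}(\sF)\in\ol\cW_r(w)$. Consequently $\Phi_{t,\alpha}(\cM_\rho(w))\subseteq\cW_r(w)$.
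\end{lemma}

\begin{proof}
We check the hypotheses of Lem.~\ref{lem:criterion} for
\[
M=\RG\big([F(S)^\circ\times\Hom(S,U)/\GL(S)],\ \sF\otimes\cK_\alpha(f)\big).
\]
The coordinate ring of $\Hom(S,U)$ is $\Sym(S\otimes U^\vee)$. So $M$ is polynomial in $U^\vee$ by (K1), and it is perfect in each degree by Lem.~\ref{lem:finite}.

Write $f=(f',v)$ according to $U=U'\oplus L$. Restricting $M$ to $F(U')$ amounts to tensoring $\sF\otimes\cK_\alpha(f)$ with the Koszul complex of the image of $F(f)x$ in $F(U)/F(U')$. The components of this image are the expressions \eqref{eq:F}, with $E=U'$ and $\psi=f'$. We bound the degree in $L^\vee$ separately on the two parts $v=0$ and $v\ne0$.

\smallskip\noindent\emph{Local cohomology along $v=0$.} The local cohomology of $\sO$ at the origin of $\Hom(S,L)$ has degrees $\le-\rho$. The Koszul complex has degrees $\le a(r)$. By (K1), the complex $\cK_\alpha(f)$ has degrees $\le\alpha_1$. The total is at most
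\[
a(r)-\rho+\alpha_1\le a(r)-\rho+\delta-t=w.
\]

\smallskip\noindent\emph{The open part $v\ne0$.} Here $v$ identifies $L$ with $\sO(1)$, and the part of degree $k$ is
\[
\RG\big(\fF(U'),\ \sF\otimes\cK_\alpha(f)\otimes\sO(k)\big).
\]
This is zero if $\fF(U')$ is empty. Otherwise we use Lem.~\ref{lem:F}. The inclusion of $[S_1\oplus S_0\to U']$ in $[S\to U'\oplus L]$ is a quasi-isomorphism, and the terms of the smaller complex have weights $\ge0$. By (K1) and (K2), $\cK_\alpha(f)$ has weights $\le0$ on $Y_0$. There $\sF$ has weights $\le w$, and $\sO(k)$ has weight $-k$. By Lem.~\ref{lem:wt}(1), the cohomology vanishes for $k>w$.

\smallskip
This proves the first assertion. The second follows, because the generators of $\cM_\rho(w)$ are pulled back from $\ol\fQ_\rho$.
\end{proof}

Call an object on $\fQ_\rho$ \emph{graded} if it is equivariant for the action of $\Gm$ that scales $V$.

\begin{corollary}\label{cor:width}
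If $\rho+w\ge a(\rho)$, then every graded object of $\Perf(\fQ_\rho)$ of width $\le w$ lies in $\cM_\rho(w)$.
\end{corollary}

\begin{proof}
By graded Nakayama we may assume $V=0$. Take $r=\rho$ and $\alpha=\emptyset$ in Lem.~\ref{lem:key}. The map $q$ is an isomorphism over the open substack $\ol\fQ_\rho\subseteq\ol\fY_\rho$. So $\sF$ is the restriction of $\ol\Phi_{0,\emptyset}(\sF)\in\ol\cW_\rho(w)$.
\end{proof}

\subsection{Morphisms}
The point $F(f)x$ has rank $\le\rho$, with equality exactly when $f$ is injective. The open substack $\fI_\rho^\circ$ where $f$ is injective maps isomorphically onto the stratum of rank $\rho$.

\begin{lemma}\label{lem:hom}
Let $\sP\in\cW_r(w)$ and $\sF\in\cM_\rho(w)$, and let $\alpha$ have at most $t$ rows. If $s^*\sP$ has degrees $\ge|\alpha|$, then restriction gives an isomorphism
\[
\Hom\big(\sP,\Phi_{t,\alpha}(\sF)\big)\simeq\Hom\big(s^*\sP,\ \sF\boxtimes\Sigma^\alpha U''^\vee\big).
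\]
\end{lemma}

\begin{proof}
The left side is the cohomology of $q^*\sP^\vee\otimes p^*\sF\otimes\cK_\alpha(f)$ on $\fI_\rho$. On $\fI_\rho^\circ$ we have $\cK_\alpha(f)\simeq\Sigma^\alpha(U/S)^\vee$, and Lem.~\ref{lem:wt}(1) identifies the cohomology there with the right side. It remains to show that the local cohomology vanishes along the locus where $f$ has rank $\rho-j$, for each $j\ge1$. We prove this for all $\sP\in\cW_r(w)$.

We may assume that $\sP$ and $\sF$ are generators, and we take $\GL(U)$-cohomology first. Both $\sP^\vee$ and the coordinate ring of $\Hom(U,V)$ are polynomial in $U$. By (K1), it suffices to treat a bundle $T\otimes\Sigma^\beta U^\vee$ on $\Hom(S,U)$, where $T$ is polynomial in $U$ and $\beta\subseteq\alpha$.

The locus in question fibers over the Grassmannian of kernels of $f$, and we may work locally on this Grassmannian. Each fiber is a single $\GL(U)$-orbit. Write $U=I\oplus J$, where $I$ is the image of $f$ and $J$ has rank $t+j$. The stabilizer of $f$ is $\Hom(J,I)\rtimes\GL(J)$, and the normal space is $\Hom(\Ker f,J)\simeq J^{\oplus j}$.

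Compute the terms \eqref{eq:loc} using the Hochschild complex of $\Hom(J,I)$, whose coordinate ring is polynomial in $J$. The result is built from complexes
\[
\Hom_{\GL(J)}\big(\Delta^\gamma J,\ (\det J)^j\otimes T'\big),
\]
with $\gamma\subseteq\beta$ and $T'$ polynomial in $J$. By Lem.~\ref{lem:rep}, the second argument is built from modules $\Sigma^\mu J$ in which $\mu$ has $t+j$ nonzero rows. Since $\gamma$ has at most $t$ rows, these complexes vanish.
\end{proof}

\subsection{The local Quot formula}
Order the pairs $(t,\alpha)$ first by increasing $t$, then by increasing $|\alpha|$, and then by decreasing lexicographic order of $\alpha$.

\begin{theorem}\label{thm:local}
Assume $\delta\ge0$. For $0\le t\le\min\{r,\delta\}$ and $\alpha\in B_{t,\delta-t}$, the functor $\Phi_{t,\alpha}\colon\cM_{r-t}(w)\to\cW_r(w)$ is fully faithful. In the above order, the images form a semiorthogonal decomposition of $\cW_r(w)$.
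\end{theorem}

\begin{proof}
The object $\Phi_{t,\alpha}(\sF)$ is supported in ranks $\le\rho$. On the open substack of rank $\ge\rho$, it is the pushforward of $p^*\sF\otimes\Sigma^\alpha(U/S)^\vee$ from the stratum. The conormal bundle of the stratum has positive degrees. Hence
\begin{equation}\label{eq:lead}
s^*\Phi_{t,\alpha}(\sF)\text{ has degrees }\ge|\alpha|,\text{ and its piece of degree $|\alpha|$ is }\sF\boxtimes\Sigma^\alpha U''^\vee.
\end{equation}

\smallskip\noindent\emph{Full faithfulness and semiorthogonality.} Apply Lem.~\ref{lem:hom} to $\sP=\Phi_{t',\alpha'}(\sF')$. If $t'>t$, then $s^*\sP=0$. If $t'=t$ and $|\alpha'|>|\alpha|$, then $s^*\sP$ has degrees $>|\alpha|$. In both cases there are no morphisms to $\Phi_{t,\alpha}(\sF)$. If $t'=t$ and $|\alpha'|=|\alpha|$, we obtain
\[
\Hom\big(\Phi_{t,\alpha'}(\sF'),\Phi_{t,\alpha}(\sF)\big)\simeq\Hom(\sF',\sF)\otimes\Hom_{\GL_t}(\Sigma^{\alpha'},\Sigma^\alpha).
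\]
The last factor is zero if $\alpha'$ comes after $\alpha$, and it is $\ZZ$ if $\alpha'=\alpha$. In the latter case the isomorphism is inverse to the map induced by $\Phi_{t,\alpha}$, because \eqref{eq:lead} is natural in $\sF$.

\smallskip\noindent\emph{Generation.} The generators of $\cW_r(w)$ are pulled back from $\ol\fY_r$, so we may assume $V=0$. Let $\sP\in\ol\cW_r(w)$ be supported in ranks $\le\rho$. We show that, modulo the images of the functors $\ol\Phi_{t,\alpha}$, it is supported in ranks $<\rho$. Descending induction on $\rho$ then finishes the proof.

If $s^*\sP=0$ there is nothing to show. Otherwise let $\sP_e$ be the nonzero piece of $s^*\sP$ of lowest degree $e$. It lies in the category generated by the subcategories $\ol\cM_\rho(w)\boxtimes\Sigma^\beta U''^\vee$ with $|\beta|=e$, since this holds for the degree $e$ piece of each generator of $\ol\cW_r(w)$. These subcategories are semiorthogonal in our order. Let
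\begin{equation}\label{eq:first}
\sP_e\longrightarrow\sF\boxtimes\Sigma^\alpha U''^\vee
\end{equation}
be the projection to the first nonzero component. We call $\alpha$ the \emph{leading partition} of $\sP$.

We claim that $\alpha\in B_{t,\delta-t}$. This is clear for $t=0$, so assume $t>0$. We write weights of the diagonal torus of $\GL(U'')$ in terms of those of $U''^\vee$. The piece of $\sP_e$ of weight $\alpha$ is $\sF$. Choose a geometric point $x\in F(S)^\circ$ at which $\sF$ has a nonzero fiber, and lift $N_x$ to a torus-stable subspace of $F(U)$.

The slice $x+N_x$ lies in ranks $\ge\rho$ and is transverse to the stratum at $x$. The torus contracts it to $x$, so it meets the stratum only at $x$. Therefore $\sP$ has finite-dimensional total cohomology $C$ on the slice. The derived fiber of $\sP$ at $x$ is computed by the Koszul spectral sequence that starts from $C\otimes\bigwedge^\bullet N_x^\vee$.

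The weights of $N_x^\vee$ are nonzero and have nonnegative entries. This has two consequences. First, $C$ and the fiber have the same piece of lowest degree, so $\alpha$ is a weight of $C$. Second, let $\chi$ be the lexicographically largest weight of $C$. Then $\chi+\operatorname{wt}(\det N_x^\vee)$ occurs in only one exterior degree, so it survives in the fiber. All weights of the fiber have entries $\le w$, because $\sP\in\ol\cW_r(w)$. By \eqref{eq:detN},
\[
\alpha_1\le\chi_1\le w-a(r)+\rho=\delta-t,
\]
which proves the claim.

By Lem.~\ref{lem:hom}, the map \eqref{eq:first} lifts to a map $\sP\to\ol\Phi_{t,\alpha}(\sF)$. Its fiber lies in $\ol\cW_r(w)$ by Lem.~\ref{lem:key}, and is supported in ranks $\le\rho$. By \eqref{eq:lead}, the fiber either vanishes on the stratum or has a strictly later leading partition. Since $B_{t,\delta-t}$ is finite, the process stops.
\end{proof}

\section{Reducing the width}\label{sec:reduce}
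In this section the type is (C) or (D), and $\rho\le n$. For $\rho\ge2$, the stack $\fF(V)$ has a projection $\pi$ to $\fQ_\rho$. It also has a map $\kappa$ to $\fQ_{\rho-2}$, given by passing to $S_0=\Ker v/\langle b(v)\rangle$. Both are maps over $H$. Define
\begin{equation}\label{eq:Theta}
\Theta_w(\sH)=\pi_*\big(\kappa^*\sH\otimes\sO(w)\big),\qquad \sH\in\Perf(\fQ_{\rho-2}).
\end{equation}
This is a perfect complex, since $\fF(V)$ is regularly embedded in a projective bundle over $\fQ_\rho$.

\begin{proposition}\label{prop:reduce}
Suppose that $w>w_\rho$ and $w\ge m+2\eta$. Then $\Theta_w$ is fully faithful on $\cM_{\rho-2}(w)$, and
\[
\cM_\rho(w)=\big\langle\Theta_w(\cM_{\rho-2}(w)),\ \cM_\rho(w-1)\big\rangle.
\]
For $\rho<2$ the first component is omitted.
\end{proposition}

\begin{proof}
Put $h=m+n+2\eta$. The first hypothesis says that $2w>h-\rho$. The second says that Cor.~\ref{cor:width} applies to the widths $w$ and $w-1$. If $\rho<2$, there are no hyperbolic cocharacters and that corollary gives the result. So assume $\rho\ge2$.

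\smallskip\noindent\emph{The adjoint.} By Lem.~\ref{lem:F}, the fixed part of $\fF(V)$ is $\fQ_{\rho-2}\times B\Gm$. For $\sF$ of width $\le w$, let $\sF_{-w}\in\Perf(\fQ_{\rho-2})$ be the piece of weight zero in the restriction of $\pi^*\sF\otimes\sO(-w)$ to this fixed part. Lem.~\ref{lem:wt}(1) gives
\begin{equation}\label{eq:adj}
\Hom(\sF,\Theta_w(\sH))\simeq\Hom(\sF_{-w},\sH).
\end{equation}

\smallskip\noindent\emph{The weights of $\Theta_w(\sH)$.} Let $\sH$ have width $\le w$. Fix a geometric point of $\fQ_\rho$ and a hyperbolic cocharacter fixing it. The fiber of $\Theta_w(\sH)$ is the cohomology of an equivariant perfect complex on $\PP(S)$.

Stratify $\PP(S)$ by the lowest weight $j\in\{-1,0,1\}$ on which $v$ is nonzero. The $j$-th stratum is a vector bundle over $\PP(S_j)$ whose fiber coordinates have positive weights. Its normal bundle has positive weights, with sum $0$, $1$, $\rho$ for $j=-1,0,1$ respectively.

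At a point of $\PP(S_j)$, the fiber of our complex is zero unless the point lies in $\fF(V)$. In that case it is filtered by the fibers of $\kappa^*\sH\otimes\sO(w)$ tensored with the Koszul terms of \eqref{eq:F}. The bundle $\sO(w)$ has weight $jw$, and the Koszul terms have weights between $0$ and $-jh$. The induced cocharacter of $\Ker v/\langle b(v)\rangle$ is trivial for $j=\pm1$ and hyperbolic for $j=0$. By \eqref{eq:loc} and graded Nakayama, the three strata contribute weights that are at least
\[
-w\quad(j=-1),\qquad -w+1\quad(j=0),\qquad w-h+\rho>-w\quad(j=1).
\]
For $j=-1$, the piece of weight $-w$ comes only from the zeroth Koszul term, and it is the fiber of $\sH$. Thus $\Theta_w(\sH)$ has width $\le w$, and the restriction map $\Theta_w(\sH)_{-w}\to\sH$ is an isomorphism.

\smallskip\noindent\emph{Conclusion.} The functor $\Theta_w$ takes the generators of $\cM_{\rho-2}(w)$ to graded objects, so it lands in $\cM_\rho(w)$ by Cor.~\ref{cor:width}. By \eqref{eq:adj} it is fully faithful, and there are no morphisms from $\cM_\rho(w-1)$ to its image.

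Finally, let $\sF=\Sigma^\lambda S^\vee$ with $\lambda\in B_{\rho,w}$. Then $\sF_{-w}$ is associated with a representation of $\GL(S_0)$ whose weights, in terms of $S_0^\vee$, lie in $[0,w]^{\rho-2}$. So $\sF_{-w}\in\cM_{\rho-2}(w)$ by Lem.~\ref{lem:rep}. The unit $\sF\to\Theta_w(\sF_{-w})$ is a graded map, and it is an isomorphism in weight $-w$. Its fiber is therefore graded and of width $\le w-1$. By Cor.~\ref{cor:width} the fiber lies in $\cM_\rho(w-1)$.
\end{proof}

\part{Global geometry}\label{part:global}

\section{Global situation}\label{sec:global}
We return to the data of \S\ref{sec:types}. In type (A), let $\mathcal H\to X$ be the total space of $\Hom(W,V)$. In types (C) and (D), let it be the relative Grassmannian of Lagrangian subbundles $\sB'\subset\sE$. In each case the data define a section $X\to\mathcal H$. We construct stacks over $\mathcal H$, and let $\cZ$, $\fQ_\rho$, $\fI_\rho$, $\fF_\rho$ denote their \emph{derived} pullbacks along this section.

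In type (A) we use the definitions of Part~\ref{part:local}, restricted to the locus where $U\to V$ is injective. In types (C) and (D), the four stacks over $\mathcal H$ parametrize the following data.
\begin{enumerate}
\item For $\cZ$: a rank $r$ subbundle $U\subseteq V$ and a Lagrangian $\sB'$ that contains the annihilator $U^\perp\subseteq\sA$.
\item For $\fQ_\rho$: a bundle $S$ of rank $\rho$, a map $\psi\colon S\to V$, and a Lagrangian subbundle $\widetilde\sB$ of the orthogonal sum of $\sE$ and the hyperbolic bundle $S^*\oplus S$. We require that $\widetilde\sB$ contain the graph $\Gamma$ of $-\psi^*\colon\sA\to S^*$, and that at every geometric point
\[
\widetilde\sB\cap S=0,\qquad \widetilde\sB\cap(\sA\oplus S^*)=\Gamma .
\]
The map to $\mathcal H$ takes $\widetilde\sB$ to the projection $\sB'$ of $\widetilde\sB\cap(\sE\oplus S)$ to $\sE$.
\item For $\fI_\rho$: data as in (2), and a rank $r$ subbundle $U\subseteq V$ through which $\psi$ factors. We write $f\colon S\to U$ for the induced map.
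\item For $\fF_\rho$: data as in (2), and a line subbundle $\langle(v,u)\rangle$ of $\widetilde\sB$ that lies in $S^*\oplus S$ and satisfies $v(u)=0$. We write $\sO(1)$ for $S/\Ker v$. Isotropic reduction along $\langle v,u\rangle$ defines the map $\kappa$ to $\fQ_{\rho-2}$.
\end{enumerate}
The classical truncation of $\cZ$ is $\Quot_{X,d}(\sG)$, because the quotient $V\to V/U$ kills the image of $\sB$ if and only if $U^\perp\subseteq\sB$. The formulas \eqref{eq:Phi} and \eqref{eq:Theta} now define $X$-linear functors $\Phi_{t,\alpha}$ and $\Theta_w$. We define $\cM_\rho(w)$ and $\cN_\rho$ as in the introduction.

\begin{lemma}\label{lem:chart}
\'Etale locally on $X$, these stacks and the maps between them are derived base changes of those of Part~\ref{part:local} along a map $X\to H$.
\end{lemma}

\begin{proof}
In type (A) it suffices to trivialize the bundles. In the other types, \'etale locally there is a Lagrangian $C$ that meets both $\sA$ and $\sB$ trivially. Indeed, both conditions define dense open subsets of one component of the Lagrangian Grassmannian; for $m=0$ in type (D) this uses the parity assumption. After trivializing $\sL$ and shrinking, we can write
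\[
\sE=(V^\vee\oplus W)\oplus(V\oplus W^\vee),\qquad \sA=V^\vee,\quad C=V\oplus W^\vee,
\]
with $V$ and $W$ free. The Lagrangians transverse to $C$ are the graphs of symmetric, respectively alternating, forms on $V^\vee\oplus W$. They form an open subset $F(V)\times\Bil(W^\vee)$ of $\mathcal H$, relative to $X$, which contains our section.

Over this open subset, the condition $U^\perp\subseteq\sB'$ says that the first coordinate lies in $F(U)$. In (2), $\sB'$ is transverse to $C$ if and only if $\widetilde\sB$ is transverse to $C\oplus S$. In that case $\widetilde\sB$ is the graph of a form on $V^\vee\oplus W\oplus S^\vee$. It contains $\Gamma$ if and only if this form descends to the quotient $W\oplus S^\vee$. So $\widetilde\sB$ is given by a pair $(x,\tau)\in F(S)\times\Bil(W^\vee)$, and $\sB'$ is given by $(F(\psi)x,\tau)$. The condition $\widetilde\sB\cap(\sA\oplus S^*)=\Gamma$ says that $x\in F(S)^\circ$.

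In (4) we get $u=b(v)$ together with the equations \eqref{eq:F}, and the reduction is the passage to $\Ker v/\langle u\rangle$. Thus, over the open subset, each stack is the product of its local model with $X\times\Bil(W^\vee)$. The lemma follows.
\end{proof}

\begin{theorem}[Quot formula]\label{thm:main}
Let $X$ be a quasi-compact, quasi-separated scheme with data of type (A), (C) or (D). Let $0\le d\le n$ and $r=n-d$, and assume $\delta\ge0$. For $0\le t\le\min\{r,\delta\}$ and $\alpha\in B_{t,\delta-t}$, the functor
\[
\Phi_{t,\alpha}\colon\cM_{r-t}(d)\longrightarrow\Perf(\cZ)
\]
is fully faithful. In the order of Thm.~\ref{thm:local}, the images form an $X$-linear semiorthogonal decomposition of $\Perf(\cZ)$ with admissible components.
\end{theorem}

\begin{proof}
For $X=H$, the decomposition is given by Thm.~\ref{thm:local} and Lem.~\ref{lem:window}. In this case $\cZ$ is regular and is proper over the affine scheme $H$. So $\Perf(\cZ)$ is strongly generated \cite{Nee}, and so is each component. Rouquier's representability theorem \cite{Rou}, in the form \cite[Thm.~0.3]{Nee}, states that every finite cohomological functor on a strongly generated, idempotent complete category that is proper over a noetherian ring is representable. Hence the components are admissible.

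Next let $X$ be affine, and suppose that everything is obtained by base change along $X\to H$. The ring $\sO(H)$ is regular of finite dimension, so $\sO(X)$ has a finite flat resolution over it. Cohomology on our stacks commutes with tensoring by flat modules. Therefore the functors \eqref{eq:Phi} commute with this base change, and so do the $\Hom$ complexes between perfect objects.

It follows that $\Phi_{t,\alpha}$ takes the generators $\Sigma^\lambda S^\vee$ to perfect complexes. Full faithfulness and semiorthogonality hold on generators, and hence on the categories that they generate. The $\Sigma^\lambda U^\vee$ with $\lambda\in B_{r,d}$ generate $\Perf(\cZ)$, since $\cZ$ is affine over $\Gr_r(V)\times X$. They lie in the span of the images, since they do so over $H$. In the same way the adjoints of the inclusions exist on these generators, and hence everywhere.

In general, Lem.~\ref{lem:chart} reduces us \'etale locally to the previous case. The categories $\Perf(\cZ)$ and $\cM_\rho(w)$ are the global sections of \'etale sheaves of stable $\infty$-categories on $X$. Full faithfulness and semiorthogonality are therefore local. The local decompositions of an object, and the local values of the adjoints, are unique up to contractible choice, so they glue; compare \cite{AE}.
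\end{proof}

\begin{theorem}\label{thm:fine}
In the situation of Thm.~\ref{thm:main}, assume that the type is (C) or (D). Then $\Perf(\cZ)$ has an $X$-linear semiorthogonal decomposition with admissible components, consisting of
\[
c(\delta,i)=\sum_{a\ge0}\binom{\delta}{i-2a}\binom{\lfloor(\delta-i)/2\rfloor+a}{a}
\]
copies of $\cN_{r-i}$ for each $0\le i\le\min\{r,\delta\}$. The embeddings are composites of a functor $\Phi_{t,\alpha}$ with functors $\Theta_w$.
\end{theorem}

\begin{proof}
The proof of Thm.~\ref{thm:main} globalizes Prop.~\ref{prop:reduce} as well, and it gives admissibility of the finer components. We have $\delta=d+1-m-2\eta\ge0$, so $w_\rho\ge w_r\ge m-1+2\eta$ for all $\rho\le r$. Hence Prop.~\ref{prop:reduce} applies whenever $\rho\le r$ and $w>w_\rho$.

Note that $w_{\rho-2}=w_\rho+1$. By induction on $w-w_\rho\ge0$ and Pascal's rule, $\cM_\rho(w)$ decomposes into $\binom{w-w_\rho}{a}$ copies of $\cN_{\rho-2a}$, for $0\le 2a\le\rho$. By \eqref{eq:N},
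\[
d-w_{r-t}=\lfloor(\delta-t)/2\rfloor\ge0\qquad\text{for }0\le t\le\min\{r,\delta\}.
\]
So the number of copies of $\cN_{r-i}$ in $\Perf(\cZ)$ is
\[
\sum_{t+2a=i}\binom\delta t\binom{\lfloor(\delta-t)/2\rfloor}{a}.
\]
This is $c(\delta,i)$ if $i\le\delta$, and it is zero otherwise.
\end{proof}

\begin{example}[Type (A)]\label{ex:A}
Here $\fQ_\rho$ parametrizes the rank $\rho$ quotients $W\to S$ through which $\varphi$ factors. So it is the derived Quot scheme of rank $m-\rho$ quotients of $\sK$. For $\rho=r-t$ we have $m-\rho=d-(\delta-t)\le d$. By \cite[Thm.~1.6]{Ef}, it follows that $\cM_\rho(d)=\Perf(\fQ_\rho)$. Thus Thm.~\ref{thm:main} is the derived form of \eqref{eq:quot} for the given presentation.
\end{example}

\section{Applications}
In this section $m=0$. In type (D), the stack $\fQ_\rho$ is then empty for odd $\rho$.

\subsection{Springer resolutions}
Let $X$ be the space of symmetric or alternating $n\times n$ matrices over an algebraically closed field of characteristic zero. Then $\fQ_\rho=[\Hom(S,V)/G]$, where $G=\mathrm O(S)$ or $\mathrm{Sp}(S)$. The irreducible summands of the $\Sigma^\lambda S$ with $\lambda\in B_{\rho,w_\rho}$ are the irreducible representations of $G$ whose partitions have first row $\le w_\rho$.

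Let $\Lambda_\rho$ be the algebra of equivariant endomorphisms of the sum of the corresponding bundles. Since $G$ is linearly reductive, $\cN_\rho\simeq\Perf(\Lambda_\rho)$. For $0<\rho<n$, the algebra $\Lambda_\rho$ is the noncommutative resolution of the variety of matrices of rank $\le\rho$ constructed in \cite{SV1}; see also \cite{SV2}. It has finite global dimension, and it is crepant when $n-\rho$ is odd. We have $\Lambda_0=\Bbbk$, the ground field. Thm.~\ref{thm:fine} gives the following.

\begin{corollary}\label{cor:springer}
Let $0<r<n$, with $r$ even in the alternating case. Let $\cZ$ be the total space of $\Sym^2U$, respectively $\bigwedge^2U$, over $\Gr_r(V)$. This is the Springer resolution of the variety of matrices of rank $\le r$. Put $\delta=n-r-1$, respectively $\delta=n-r+1$. Then
\[
\mathrm D^{\mathrm b}(\cZ)=\big\langle c(\delta,i)\text{ copies of }\mathrm D^{\mathrm b}(\Lambda_{r-i})\big\rangle_{0\le i\le\min\{r,\delta\}},
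\]
where only even $i$ occur in the alternating case.
\end{corollary}

\subsection{Blowups along Gorenstein subschemes of codimension three}
By the theorem of Buchsbaum and Eisenbud \cite{BE}, a Gorenstein subscheme of codimension three in a regular scheme is locally defined by the submaximal Pfaffians of an alternating matrix of odd size.

\begin{corollary}\label{cor:blowup}
Let $X$ be a noetherian Cohen--Macaulay scheme, and let $\sigma\colon V^*\to V$ be alternating, with $V$ of odd rank $n\ge3$. Let $Y\subset X$ be defined by the submaximal Pfaffians of $\sigma$. Assume that, for every $j\ge1$, the locus where $\sigma$ has corank $\ge2j+1$ has codimension $\ge2j+1$. Then
\[
\Perf(\Bl_YX)=\langle\cN_{n-3},\ \Perf(X),\ \cN_{n-3}\rangle.
\]
\end{corollary}

\begin{proof}
Take $d=1$, so that $\delta=2$. Then $\cZ$ is cut out of $\PP(V)$ by $n-1$ equations, and it maps isomorphically to $X$ away from $Y$. Over the locus of corank $2j+1$ its fibers are $\PP^{2j}$. So the preimage of $Y$ has codimension $\ge n$ in $\PP(V)$. Hence $\cZ=\PP(\sG)$ is a classical Cohen--Macaulay scheme with no associated point over $Y$. By \cite{BE}, $\sG$ is the ideal of $Y$ up to a line bundle. Therefore $\cZ=\Bl_YX$.

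Thm.~\ref{thm:main} and Prop.~\ref{prop:reduce} now give
\[
\Perf(\cZ)=\langle\cM_{n-1}(1),\ \cN_{n-3}\rangle=\langle\cN_{n-3},\ \cM_{n-1}(0),\ \cN_{n-3}\rangle.
\]
Finally, Thm.~\ref{thm:main} for $d=0$ says that $\cM_{n-1}(0)\simeq\Perf(X)$.
\end{proof}

For $n=3$ we have $\cN_0=\Perf(Y)$, and the corollary has the form of Orlov's blowup formula. The hypothesis is much weaker than transversality, since the expected codimension of the locus of corank $\ge2j+1$ is $j(2j+1)$.

\subsection{Linear series on Prym varieties}

\begin{example}\label{ex:prym}
Let $\widetilde C\to C$ be a connected \'etale double cover of smooth projective complex curves. Let $X$ be one of the two components of the variety of line bundles $L$ on $\widetilde C$ with norm $\omega_C$. Mumford's construction presents the spaces $H^0(\widetilde C,L)$ as the intersections of two Lagrangian subbundles of a quadratic bundle on $X$ \cite{Mum,DCP}. These are data of type (D) with $m=0$, and $\cZ$ is a derived scheme of pairs $(L,K)$ with $K\subseteq H^0(\widetilde C,L)$ of dimension $d$.

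Here $\delta=d+1$, so Thm.~\ref{thm:fine} applies for every $d$ and every cover. It decomposes $\Perf(\cZ)$ into $c(d+1,i)$ copies of $\cN_{r-i}$, a category supported on the locus where $h^0(L)\ge d+i$. Only those $i$ for which $d+i$ has the parity of $h^0(L)$ contribute.
\end{example}

\begin{thebibliography}{ABW}
\bibitem[ABW]{ABW} K.~Akin, D.~Buchsbaum, J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982).
\bibitem[AE]{AE} B.~Antieau, E.~Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. 380 (2021).
\bibitem[BE]{BE} D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).
\bibitem[DCP]{DCP} C.~De Concini, P.~Pragacz, \emph{On the class of Brill--Noether loci for Prym varieties}, Math. Ann. 302 (1995).
\bibitem[DP]{DP} A.~Dold, D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).
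\bibitem[DS]{DS} W.~Donovan, E.~Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014).
\bibitem[Ef]{Ef} A.~Efimov, \emph{Derived categories of Grassmannians over integers and modular representation theory}, Adv. Math. 304 (2017).
\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[J21]{J21} Q.~Jiang, \emph{Derived categories of Quot schemes of locally free quotients}, arXiv:2107.09193.
\bibitem[J23]{J23} Q.~Jiang, \emph{Derived categories of derived Grassmannians}, arXiv:2307.02456.
\bibitem[JL]{JL} Q.~Jiang, N.~C.~Leung, \emph{Derived category of projectivizations and flops}, arXiv:1811.12525.
\bibitem[JZ]{JZ} Q.~Jiang, S.~Zong, \emph{Flag correspondences between derived Grassmannians: Clifford relations and flops}, arXiv:2611.38859.
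\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. 13 (2008).
\bibitem[KP]{KP} A.~Kuznetsov, A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. 18 (2016).
\bibitem[Mum]{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\bibitem[Nee]{Nee} A.~Neeman, \emph{Strong generators in $D^{\mathrm{perf}}(X)$ and $D^b_{\mathrm{coh}}(X)$}, Ann. of Math. 193 (2021).
\bibitem[Rou]{Rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).
\bibitem[SS]{SS} S.~Sam, A.~Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables. II}, arXiv:1703.04516.
\bibitem[SV1]{SV1} \v{S}.~\v{S}penko, M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
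\bibitem[SV2]{SV2} \v{S}.~\v{S}penko, M.~Van den Bergh, \emph{Comparing the commutative and non-commutative resolutions for determinantal varieties of skew symmetric and symmetric matrices}, arXiv:1511.07290.
\bibitem[SV3]{SV3} \v{S}.~\v{S}penko, M.~Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.
\bibitem[Tel]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[Tod]{Tod} Y.~Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, arXiv:2110.02469.
\bibitem[WZ]{WZ} J.~Weyman, G.~Zhao, \emph{Noncommutative desingularization of orbit closures for some representations of $GL_n$}, arXiv:1204.0488.
\end{thebibliography}

\end{document}
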